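\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pe}{\preccurlyeq}
\newcommand{\bs}{\backslash}

\begin{document}

\title{A formula for minimal conjugating elements\\ in braid groups and Garside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small Subject classification. Primary: 20F36. Secondary: 20F10.}

\begin{abstract}
We give a short proof of the solution of Franco and Gonz\'alez-Meneses to the conjugacy
problem in Garside groups, including its complexity bound for braid groups. A single
formula for minimal conjugating elements, proved by looking at one chain in the
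divisibility lattice, replaces the theory of cycling and decycling and also gives the
minimal simple elements.
\end{abstract}

\section{Introduction}

To solve the conjugacy problem in a group $G$ is to decide, for given $a,b\in G$, whether
$b=a^c:=c^{-1}ac$ for some $c\in G$, and to find such a $c$ when there is one. The case of
most interest here is the braid group
$$
B_n=\left\langle \sigma_1,\ldots,\sigma_{n-1}\ \left|\
\begin{array}{ll}
\sigma_i\sigma_j=\sigma_j\sigma_i & (|i-j|\geq 2)\\
\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j & (|i-j|=1)
\end{array}\right.\right\rangle .
$$

Garside's solution \cite{G} was refined by Elrifai and Morton \cite{EM} and by Birman, Ko
and Lee \cite{BKL,BKL2}. The refined algorithms list the \emph{summit class} $C^{sum}(a)$,
or super summit set, by conjugating each of its elements by all the \emph{simple elements},
whose number is exponential in $n$. Franco and Gonz\'alez-Meneses \cite{FGM} showed that, in
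any Garside group, a few \emph{minimal simple elements} are enough. For words of length $l$
they obtained the running time $O(kl^2n^4)$ with the Artin generators, and $O(kl^2n^5)$ with
the Birman--Ko--Lee generators, where $k=\#C^{sum}(a)$. We prove their theorem in the
following form, which contains both bounds. The terms are defined in Sections 2 and 3.

\begin{theorem}\label{main}
Let $G$ be a Garside group with $\nu$ atoms, and let $N$ be the greatest length of a
factorization of its Garside element $\Delta$ into atoms. Let $a,b\in G$ be given as words of
length at most $l$ in the atoms and their inverses, with $l\geq1$, and let $k=\#C^{sum}(a)$.
\begin{enumerate}
\item Each element of $C^{sum}(a)$ has at most $\nu$ minimal simple elements. One can go
from any element of $C^{sum}(a)$ to any other by repeatedly conjugating the current element
by one of its minimal simple elements.
\item One can compute $C^{sum}(a)$, decide whether $a$ and $b$ are conjugate, and find a
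conjugating element if they are, with $O(Nl(l+k\nu))$ operations on simple elements and
$O(k\nu)$ look-ups among the elements already found.
\item In $B_n$ this can be done in time $O(kln^3+l^2n^3\log n)$ with the Artin generators,
and in time $O(kln^4+l^2n^2)$ with the Birman--Ko--Lee generators.
\end{enumerate}
\end{theorem}

The proof rests on one fact. If $a$ has a conjugate of infimum at least $p$, then for every
$x\in G$ the least multiple of $x$ which conjugates $a$ to such an element is
\begin{equation}\label{formula}
R_{a,p}(x)=x\ \vee\ a^{-1}x\Delta^{p}\ \vee\ a^{-2}x\Delta^{2p}\ \vee\cdots\vee\
a^{-(N-1)}x\Delta^{(N-1)p}.
\end{equation}
With $x=1$ this formula leads into the summit class. With $x$ an atom it gives the minimal
simple elements. Its number of terms gives the complexity. Its proof takes one paragraph and
uses no normal forms, and no earlier result on conjugacy is used anywhere below. The same
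arguments compute the set $C^+(a)$ of positive conjugates of $a$, which is also treated in
\cite{FGM}.

Section 2 collects the standard facts that we need. Section 3 describes the known proofs and
what we take from them. The formula and part 1 of the theorem are proved in Section 4. The
algorithms are given in Section 5, and their cost is estimated in Section 6.

\section{Garside monoids and groups}

The material of this section is standard; see \cite{DP,D}, or the summary in
\cite[\S2]{GG1}.

An \emph{atom} of a monoid is a nontrivial element which is not a product of two nontrivial
elements. A \emph{Garside monoid} is a cancellative monoid $M$ with the following properties.
It is generated by its atoms, and the factorizations of each element into atoms have bounded
length. Left and right lcm's and gcd's exist. Finally, there is an element $\Delta$ whose left
divisors and right divisors form the same finite set, and this set generates $M$. The divisors
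of $\Delta$ are the \emph{simple elements}; they include the atoms. The monoid $M$ embeds in
its group of fractions $G$, called a \emph{Garside group}, and the elements of $M$ are called
\emph{positive}. We assume $M\neq\{1\}$.

Write $g\pe h$ if $g^{-1}h\in M$, and put $\tau(g)=g^\Delta$. We use the following facts.
\begin{enumerate}
\item[(F1)] $(G,\pe)$ is a lattice, with operations $\vee$ and $\wedge$, and $\tau(M)=M$.
Hence multiplication on the left by any element, and multiplication on the right by
$\Delta^{\pm1}$, are automorphisms of this lattice.
\item[(F2)] Every element lies between two powers of $\Delta$, every interval of $(G,\pe)$ is
finite, and some positive power of $\Delta$ is central.
\end{enumerate}
By the definition of $N$, a chain from $g\Delta^{-1}$ up to $g$ has at most $N$ strict steps.

\begin{definition}
The \emph{infimum} and \emph{supremum} of $g\in G$ are
$\inf(g)=\max\{p:\Delta^p\pe g\}$ and $\sup(g)=\min\{q:g\pe\Delta^q\}=-\inf(g^{-1})$.
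Their difference $\sup(g)-\inf(g)$ is the \emph{canonical length} of $g$.
\end{definition}

A word of length $l$ in the atoms and their inverses has canonical length at most $l$.
Conjugation by a simple element changes $\inf$ and $\sup$ by at most one.

The rest of this section is needed only to count operations. By an \emph{operation on simple
elements} we mean computing $s\vee t$, $s\wedge t$, $s^{-1}\Delta$, $\tau^j(s)$, or a product
or quotient of $s$ and $t$ which is simple, for simple $s$ and $t$. Elements of $G$ are stored
in \emph{left normal form} $v=\Delta^{\inf(v)}v_1\cdots v_r$, where the $v_j$ are simple and $r$
is the canonical length.
\begin{enumerate}
\item[(F3)] The normal form of a word of length $l$ costs $O(l^2)$ operations. Given the normal
form of $v$, those of $v^{-1}$ and of $v^s$, for $s$ simple, cost $O(r+1)$ operations
\cite[\S2.2]{GG1}.
\end{enumerate}
For $u,g\in M$ put $u\bs g=1\vee u^{-1}g$, so that $u\vee g=u\,(u\bs g)$. If $g$ is simple
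then so is $u\bs g$, because $g\pe\Delta\pe u\Delta$. For $u,g,h\in M$, (F1) gives the usual
rules
\begin{equation}\label{rules}
(gh)\bs u=h\bs(g\bs u),\qquad u\bs(gh)=(u\bs g)\cdot\big((g\bs u)\bs h\big).
\end{equation}

\begin{example}\label{monoids}
The Artin monoid $B_n^+$ has $\nu=n-1$ and $N=n(n-1)/2$. Its simple elements are the positive
braids in which no two strands cross twice, and they are stored as permutations. For simple
$s$ and $t$, one has $s\pe t$ exactly when all pairs of strands which cross in $s$ also cross
in $t$. An operation takes time $O(n\log n)$ \cite[Chapter 9]{T}.

The Birman--Ko--Lee monoid $BKL_n^+$ has the same group of fractions, with $\nu=n(n-1)/2$ and
$N=n-1$. An operation takes time $O(n)$ \cite{BKL}. These are also the costs used in
\cite{FGM}.
\end{example}

\section{Known algorithms for the conjugacy problem}

\begin{definition}
The \emph{summit class} $C^{sum}(a)$ consists of the conjugates of $a$ of least canonical
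length. For $v\in C^{sum}(a)$, the \emph{minimal simple elements} of $v$ are the $\pe$-minimal
elements of $\{s\neq1 \text{ simple}: v^s\in C^{sum}(a)\}$. The set $C^{\geq m}(a)$ consists of
the conjugates of $a$ of infimum at least $m$, and $C^+(a)=C^{\geq0}(a)$.
\end{definition}

The proof in \cite{FGM} combines four results.
\begin{enumerate}
\item[(A)] Iterated cycling and decycling lead into $C^{sum}(a)$, and $C^{sum}(a)$ is
connected under conjugation by simple elements \cite{EM,P}.
\item[(B)] If the infimum can be raised, then fewer than $N$ cyclings raise it, and similarly
for the supremum \cite{BKL2}.
\item[(C)] The simple elements which conjugate a given $v\in C^{sum}(a)$ into $C^{sum}(a)$ are
closed under gcd.
\item[(D)] Two iterative procedures, one for the infimum and one for the supremum, find the
least such element above a given atom.
\end{enumerate}

Parts of this have been simplified since. Zheng \cite{Z} derives (A) and (C) from a calculus
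of pushforwards along generalized cyclings. The simplest complete treatment that we know is
that of Gebhardt and Gonz\'alez-Meneses \cite{GG1,GG2}. They replace cycling and decycling by
cyclic sliding, and they reduce (D) to the iteration
$$
s\mapsto s\,\big(1\vee(v^s)^{-1}\Delta^{\inf(v)}\vee v^s\Delta^{-\sup(v)}\big).
$$
However, they prove that sliding reaches the summit class, and bound the number of steps, by
comparing it with cycling and decycling and then quoting (B) \cite[Corollary 3.9]{GG1}. The
proof of (B) in \cite{BKL2} is a sequence of lemmas on the normal form of a shortest
conjugating element, which ends by exhibiting a strict chain of simple elements. A version of
(B) for tuples is due to Kalka, Tsaban and Vinokur \cite{KTV}.

Several of our ingredients come from these works. The closure properties in
Lemma~\ref{closed} are essentially known; see \cite[Proposition 3.29, Corollary 3.30]{GG1} and
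\cite[Theorem 2.4 and \S3]{LL}. Algorithm 1 is a one-sided form of the iteration above, and
Algorithm 3 is the search used in \cite{EM,FGM}.

What we have not found in the literature is Proposition~\ref{key}, which does the work of
(A), (B) and (D) together, and the implementation in Section~\ref{artin}. The proposition is
modelled on a fact of linear algebra over a discretely valued field: if an operator $f$ in
dimension $N$ preserves some lattice, then it preserves $L+fL+\cdots+f^{N-1}L$ for every
lattice $L$. Statements of that kind appear in \cite{GL} and \cite[Proposition 2.17]{RZ}. Our
proof imitates the argument by Nakayama's lemma, with $\Delta^{-1}$ in the role of the
uniformizer.

\section{Minimal conjugating elements}

\subsection{The formula}

For $a\in G$ and $p\in\mathbb Z$, put
$$
X(a,p)=\{c\in G:\ \inf(a^c)\geq p\},\qquad f(c)=a^{-1}c\Delta^p .
$$
By (F1), $f$ is a lattice automorphism. Multiplying $\Delta^p\pe c^{-1}ac$ on the left by
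$a^{-1}c$, we see that
$$
c\in X(a,p)\iff f(c)\pe c .
$$

\begin{lemma}\label{closed}
$X(a,p)$ is closed under $\vee$ and $\wedge$, under right multiplication by $\Delta^{\pm1}$,
and under left multiplication by $a^{\pm1}$.
\end{lemma}

\begin{proof}
Each of these operations is monotone and commutes with $f$.
\end{proof}

Given $x\in G$, put $c_i=x\vee f(x)\vee\cdots\vee f^{i-1}(x)$ for $i\geq1$. Thus $c_N$ is the
element $R_{a,p}(x)$ of (\ref{formula}). By the lemma, any set $X(a,e)$ or $X(a^{-1},e)$ which
contains $x$ contains all the $c_i$. In other words,
\begin{equation}\label{mono}
\inf(a^{c_i})\geq\inf(a^x),\qquad \sup(a^{c_i})\leq\sup(a^x).
\end{equation}

\begin{proposition}\label{key}
If $X(a,p)$ is nonempty, then for every $x\in G$ the element $R_{a,p}(x)$ is the least element
of $X(a,p)$ above $x$.
\end{proposition}

\begin{proof}
Write $X=X(a,p)$. If $x\pe y\in X$, then $f^i(x)\pe f^i(y)\pe y$ for all $i\geq0$, so
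$c_N\pe y$. Such elements $y$ exist, since $X\Delta=X$. Intervals are finite, so we can choose
a minimal one, and it is enough to show that $c_N=y$. If not, the positive element $c_N^{-1}y$
ends in some atom $t$, so $c_N\pe yt^{-1}$. As $\Delta$ also ends in $t$, the element
$d_0=y\Delta^{-1}$ satisfies $d_0\pe yt^{-1}$ too. Putting $d_i=d_0\vee c_i$ for $i\geq1$, we
obtain a chain
$$
y\Delta^{-1}=d_0\pe d_1\pe\cdots\pe d_N\pe yt^{-1}\pe y .
$$
It has at most $N$ strict steps, and the last step is strict. Hence $d_i=d_{i+1}$ for some
$i<N$. Now $d_0\in X$, so
$$
f(d_i)=f(d_0)\vee f(x)\vee\cdots\vee f^i(x)\pe d_{i+1}=d_i .
$$
Thus $d_i$ belongs to $X$, and $x\pe d_{i+1}=d_i\pe yt^{-1}$. This contradicts the minimality
of $y$.
\end{proof}

\begin{example}
In $B_3$ take $a=\sigma_1$, $p=0$ and $x=\sigma_2$. Then
$c_2=\sigma_1^{-1}(\sigma_1\sigma_2\vee\sigma_2)=\sigma_2\sigma_1$ and $c_3=c_2$. So
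$\sigma_2\sigma_1$, which conjugates $\sigma_1$ to $\sigma_2$, is the least multiple of
$\sigma_2$ that keeps $\sigma_1$ positive.
\end{example}

\subsection{Minimal simple elements}

\begin{corollary}\label{summit}
On the conjugacy class of $a$, the infimum has a maximum $p$ and the supremum has a minimum
$q$. The summit class consists of the conjugates which attain both, and it is finite. For
every $x\in G$,
$$
\rho_a(x)=R_{a^{-1},-q}\big(R_{a,p}(x)\big)
$$
is the least element above $x$ which conjugates $a$ into $C^{sum}(a)$.
\end{corollary}

\begin{proof}
If $X(a,e)\neq\emptyset$, then $c=R_{a,e}(1)$ satisfies
$e\leq\inf(a^c)\leq\sup(a^c)\leq\sup(a)$, by Proposition~\ref{key} and (\ref{mono}). So $p$
exists, and so does $q$, by the same argument for $a^{-1}$.

Let $Y=X(a,p)\cap X(a^{-1},-q)$. By Proposition~\ref{key} and (\ref{mono}), $\rho_a(x)$ belongs
to $Y$. By Proposition~\ref{key} applied twice, it lies below every element of $Y$ above $x$.
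In particular $Y\neq\emptyset$, so the least canonical length is $q-p$, and
$a^c\in C^{sum}(a)$ exactly when $c\in Y$. Finally, $C^{sum}(a)$ lies in the finite interval
from $\Delta^p$ to $\Delta^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part 1]
Let $v\in C^{sum}(a)$. Since $v^\Delta\in C^{sum}(a)$, the element $\rho_v(x)$ is simple for
every atom $x$. Any positive $c\neq1$ with $v^c\in C^{sum}(a)$ lies above some atom $x$, and
hence above $\rho_v(x)$. So the minimal simple elements of $v$ are among the elements
$\rho_v(x)$, of which there are at most $\nu$, and every such $c$ lies above a minimal simple
element.

Now let $v^c$ be another element of $C^{sum}(a)$. After multiplying $c$ by a central power of
$\Delta$, we may suppose that $c$ is positive. Choose a minimal simple element $s\pe c$ of
$v$, and replace $(v,c)$ by $(v^s,s^{-1}c)$. The factorizations of $c$ have bounded length, so
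after finitely many such steps we reach $c=1$.
\end{proof}

\section{Algorithms for the conjugacy problem}

Since $c_{i+1}=c_i\vee f(c_i)=c_i\,\big(1\vee(a^{c_i})^{-1}\Delta^p\big)$, the formula is
evaluated as follows.

\bigskip\noindent{\bf\underline{Algorithm 1}} (for computing $c=R_{a,p}(x)$ and $a^c$).
\begin{enumerate}
\item Set $c=x$ and $v=a^x$.
\item Do $N-1$ times: set $t=1\vee v^{-1}\Delta^p$, and replace $(c,v)$ by $(ct,v^t)$.
\item Return $c$ and $v$.
\end{enumerate}

\noindent{\bf\underline{Algorithm 2}} (for computing one element $\widetilde a\in C^{sum}(a)$).
\begin{enumerate}
\item Set $v=a$.
\item Compute $v^c$ for $c=R_{v,\inf(v)+1}(1)$. If $\inf(v^c)>\inf(v)$, replace $v$ by $v^c$
and repeat this step.
\item Replace $v$ by $v^{-1}$, carry out Step 2 again, and return $v^{-1}$.
\end{enumerate}

\noindent{\bf\underline{Algorithm 3}} (for computing $C^{sum}(a)$).
\begin{enumerate}
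\item Set $V=\{\widetilde a\}$.
\item While some $v\in V$ has not been treated, treat it as follows. For each atom $x$, compute
$s=\rho_v(x)$ by two calls to Algorithm 1, with $p=\inf(v)$ and $q=\sup(v)$. If $v^s\notin V$,
add it to $V$ with a pointer to $v$ labelled by $s$.
\item Return $V$.
\end{enumerate}

\begin{proposition}\label{correct}
If $a$ has canonical length at most $l$, then Algorithm 2 returns an element of $C^{sum}(a)$
after at most $l+2$ calls to Algorithm 1. Algorithm 3 returns $C^{sum}(a)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{key}, Step 2 of Algorithm 2 stops only when $\inf(v)$ is maximal in the
conjugacy class. By (\ref{mono}) it never raises the supremum, so each successful call lowers
the canonical length. In the same way, Step 3 makes the supremum minimal without lowering the
infimum. The claim about Algorithm 3 follows from Corollary~\ref{summit} and part 1 of
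Theorem~\ref{main}.
\end{proof}

Hence $a$ and $b$ are conjugate if and only if $\widetilde b\in V$. Algorithm 2 provides
$\alpha$ and $\beta$ with $a^\alpha=\widetilde a$ and $b^\beta=\widetilde b$. If
$\widetilde b\in V$, the pointers provide $\gamma$ with $\widetilde a^{\,\gamma}=\widetilde b$.
Then $\alpha\gamma\beta^{-1}$ conjugates $a$ to $b$. We return it as a product of simple
elements and their inverses.

\begin{remark}\label{geqm}
For $C^{\geq m}(a)$, use $R_{v,m}(x)$ in place of $\rho_v(x)$. The proof of part 1 of
Theorem~\ref{main} applies unchanged. Step 2 of Algorithm 2 either finds an element of
$C^{\geq m}(a)$ or shows that there is none. Algorithm 3 then lists the set, and stops as soon
as it has been exhausted. As in \cite{FGM}, we take the finiteness of this set as given; it is
clear when the relations of $M$ preserve length, as they do for Artin monoids and for
$BKL_n^+$.
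\end{remark}

\section{Complexity}

\subsection{Garside monoids and the Birman--Ko--Lee monoid}

\begin{proof}[Proof of Theorem~\ref{main}, part 2]
Every call to Algorithm 1 begins with an element $v$ of infimum at least $p-1$ and of canonical
length at most $l+2$. This is clear in Algorithm 2. In Algorithm 3 it holds because both calls
begin by conjugating a summit element, or its inverse, by a simple element. By (\ref{mono}),
both bounds hold throughout the call.

If $\inf(v)\geq p$, then $t=1$. Otherwise $v=\Delta^{p-1}v_1\cdots v_r$ and
$t=(v_1\cdots v_r)\bs\Delta$. This is a simple element, and the first rule in (\ref{rules})
computes it with $O(l)$ operations. By (F3), $v^t$ costs $O(l)$ more. So a call costs $O(Nl)$
operations. There are $O(l)$ calls in Algorithm 2 and $2k\nu$ in Algorithm 3, and there are
$O(k\nu)$ look-ups.
\end{proof}

In both braid monoids we keep $V$ in a prefix tree, so that a look-up takes time
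$O(ln\log n)$. For $BKL_n^+$, Example~\ref{monoids} now gives the time $O(kln^4+l^2n^2)$ stated
in part 3. For an Artin group of finite type, $\nu$ is the rank and $N$ is the number of
reflections of the Coxeter group. Their product takes the place of the number of simple
elements in the cost of the search of \cite{EM}.

\subsection{The Artin braid monoid}\label{artin}

For $B_n^+$ the same count gives $O(kln^4\log n+l^2n^3\log n)$. This is already $O(kl^2n^4)$
when $l\geq\log n$. To cover short words, and to obtain the sharper bound of part 3, we
evaluate the formula one letter at a time. Write $|t|$ for the length of a positive braid $t$.

\begin{lemma}\label{letter}
Let $u$ be a simple braid, stored as a permutation together with its inverse. One can write a
positive word for $t=u\bs\sigma_i$, and replace $u$ by $\sigma_i\bs u$, in time $O(1+|t|)$.
\end{lemma}

\begin{proof}
Name the strands by their initial positions. If $i$ and $i+1$ cross in $u$, then $t=1$.
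Otherwise, consider the block of final positions of $u$ which runs from strand $i$ to strand
$i+1$. Call a strand of this block \emph{low} if its name is at most $i$, and \emph{high}
otherwise. Let $t'$ be the simple braid which moves the high strands to the left of the low
ones, keeping the order within each class.

A crossing of $t'$ involves a low strand $j$ and a high strand $j'$ which ends to the right of
$j$ in $u$. These have not crossed in $u$, so $ut'$ is simple, and it is a multiple of
$\sigma_i$. Moreover, in $u$ the strand $j$ equals or crosses $i$, and $j'$ equals or crosses
$i+1$. So in $u\vee\sigma_i$ the strands $j',\,i+1,\,i,\,j$ end in this order, and $j$ crosses
$j'$. Therefore $ut'=u\vee\sigma_i$, that is, $t'=t$.

Every strand of the block is crossed in $t$. Hence insertion sort on the block writes $t$, and
turns $u$ into $ut$, in time $O(|t|)$. In both cases, $\sigma_i\bs u=\sigma_i^{-1}ut$ is then
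obtained by exchanging the names $i$ and $i+1$.
\end{proof}

By (\ref{rules}), applying the lemma to the successive letters of a positive word $z$ replaces
the pair $(z,u)$ by $(u\bs z,\ z\bs u)$, in time $O(1+|z|+|u\bs z|)$.

\bigskip\noindent{\bf\underline{Algorithm 4}} (for computing $R_{v,p}(x)$ in $B_n$, where
$v=\Delta^pw_1\cdots w_r$ and $w_1,\ldots,w_r,x$ are simple).
\begin{enumerate}
\item Set $(u_1,\ldots,u_{r+1})=(w_1,\ldots,w_r,x)$. Let $W$ be a positive word for $x$, with
no letter marked.
\item While $W$ has an unmarked letter, do the following:
\begin{enumerate}
\item[2a.] Mark the first unmarked letter $\sigma$, and set $z=\tau^p(\sigma)$.
\item[2b.] For $j=1,\ldots,r+1$, replace $(z,u_j)$ by $(u_j\bs z,\ z\bs u_j)$.
\item[2c.] Append $z$ to $W$.
\end{enumerate}
\item Return $W$.
\end{enumerate}

\begin{proposition}\label{fast}
Algorithm 4 returns $R_{v,p}(x)$ in time $O((r+1)n^2)$.
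\end{proposition}

\begin{proof}
Let $f(c)=v^{-1}c\Delta^p$ and $R=R_{v,p}(x)$. Since $\Delta\in X(v,p)$, Proposition~\ref{key}
gives $f(R)\pe R$ and $x\pe R\pe\Delta$.

Between two passes of Step 2, let $d$ be the marked prefix of $W$. By (\ref{rules}), the words
$z$ which have entered stage $j$ of Step 2b so far have product
$(w_1\cdots w_{j-1})\bs\tau^p(d)$, and
$$
W=x\cdot\big((w_1\cdots w_rx)\bs\tau^p(d)\big)=x\vee f(d).
$$
So $d\pe R$ implies $W\pe R$. The next value of $d$ is a prefix of $W$, so by induction
$d\pe W\pe R$ always holds. Hence there are at most $N$ passes. At the end $W=d$, so
$W=x\vee f(W)$. Thus $W$ is an element of $X(v,p)$ between $x$ and $R$, and $W=R$.

The total input and the total output of each stage are simple braids, so each has at most $N$
letters. Each of the $r+1$ stages therefore takes total time $O(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part 3]
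Only $B_n^+$ remains. Algorithm 2 uses $O(Nl^2)$ operations, which take time
$O(l^2n^3\log n)$. In Algorithm 3, compute $\rho_v(x)$ by applying Algorithm 4 to $v$ and then
to $v^{-1}$. This takes time $O(ln^2)$. Finding the normal form of $v^s$ and looking it up take
time $O(ln\log n)$. There are $k(n-1)$ pairs $(v,x)$, so the total is
$O(kln^3+l^2n^3\log n)$.
\end{proof}

\begin{remark}
The same count applies to Remark~\ref{geqm}. Let $k=\#C^{\geq m}(a)$, and let $L\geq1$ bound
$\sup(v)-m$ on this set; for $m\geq0$ one can take $L=l$, by considering exponent sums. The
time is then $O(kLn^3+l^2n^3\log n)$ for $B_n^+$, and $O(kLn^4+l^2n^2)$ for $BKL_n^+$. For a
positive word $a$, Algorithm 2 is not needed to compute $C^+(a)$, and the time for $B_n^+$ is
$O(kln^3+l^2n\log n)$.

For general $m$, the estimate stated in \cite{FGM} for $B_n^+$ is $O(kl^2n^3)$. It treats every
element of $C^{\geq m}(a)$ as a word of length $l$, and it charges $O(l^2n^3)$ for finding the
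first one. With those conventions our count gives $O(kln^3+l^2n^3)$. Without them we claim only
the bounds above.
\end{remark}

\end{document}
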